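\documentclass[oneside,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{multicol}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QRC}{\mathsf{QRC_1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\subst}[2]{[#1{\leftarrow}#2]}
\newcommand{\upd}[2]{[#1{\mapsto}#2]}

\title{Formulas as worlds for the\\ Quantified Reflection Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The strictly positive quantified modal logic $\QRC$ is complete for finite relational models, and therefore decidable. We give a short proof of this theorem of de Almeida Borges and Joosten.

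The countermodel is defined in one step. Its individuals are terms, its worlds are instances of subformulas of the given sequent, and $w$ sees $v$ when $w \vdash \Diamond v$. One induction on formulas shows that truth at $w$ is derivability from $w$. There are no maximal consistent sets, no saturation, no new constants and no auxiliary calculus. For a sequent with $m$ constants and $n \geq 1$ variables, the model has a constant domain of $m + 2n$ elements.
\end{abstract}

\textbf{Keywords:} Reflection calculus, strictly positive logics, quantified modal logic, relational completeness, finite model property.

\section{Introduction}

We give a new proof of relational completeness for $\QRC$, the Quantified Reflection Calculus with one modality. The interest of this logic comes from arithmetic. Solovay \cite{Solovay} identified the propositional provability logic of Peano Arithmetic with a decidable modal logic, whereas Vardanyan \cite{Vardanyan} found its quantified counterpart to be $\Pi^0_2$-complete. Following the propositional reflection calculi of Dashkov \cite{Dashkov} and Beklemishev \cite{Beklemishev}, de Almeida Borges and Joosten \cite{QRC} kept only $\top$, $\land$, $\Diamond$ and $\forall$, and so arrived at $\QRC$. They proved that each underivable sequent fails in a finite adequate model, which makes the calculus decidable. This is the theorem we reprove (Theorem~5.14 in the arXiv version of \cite{QRC}, with the remark following it). It does not depend on the arithmetical interpretation, which we leave aside.

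In the original proof a world is a maximal consistent, fully witnessed pair of sets of formulas. A Lindenbaum lemma produces such pairs in larger and larger signatures, which must be shown to be conservative. An accessibility relation on pairs is then defined and analyzed, an existence lemma supplies successors, and the model is grown in stages and closed transitively. Modal depth ensures that the growth stops. The same authors later refined this construction to obtain constant domains, on their way to arithmetical completeness \cite{Escape}. More recently, Nedeljkovi\'c \cite{Nedeljkovic} and, independently, Perini Brogi and Joosten \cite{PBJ} gave cut-free sequent calculi and proved them equivalent to $\QRC$. Nedeljkovi\'c uses his calculus to obtain the finite model property by root-first saturation.

Our proof combines two known ideas. The first is propositional: a semilattice with a monotone operator can be represented on the frame of its own elements, where $a$ sees $b$ when $a \leq \Diamond b$. This was used by Jackson \cite{Jackson} and developed by Kikot, Kurucz, Tanaka, Wolter and Zakharyaschev \cite[Section~4.1.1]{Kikot}. The second comes from \cite{QRC} and \cite[Section~5]{Escape}. If a world accepts only the consequences of a given formula, then any unused name witnesses the failure of a universal statement, and counting shows that a finite supply of names is enough.

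What we add is the observation that the first idea works unchanged with quantifiers, provided that the worlds are just the instances of subformulas of the sequent. No such instance mentions enough names to exhaust the supply, so the worlds need not be extended or saturated. Successors need not be constructed either, since the witness for $\Diamond\theta$ is the relevant instance of $\theta$ itself. The set of worlds is visibly finite, and transitivity follows at once from $\Diamond\Diamond\varphi \vdash \Diamond\varphi$. Finally, we take variables as the spare names, so the signature never changes. Of the earlier machinery only the truth lemma remains, and it yields the constant domain theorem of \cite{Escape} as well.

Sections~\ref{sec:calculus} and~\ref{sec:semantics} recall the calculus and its semantics. The whole completeness proof consists of Lemma~\ref{lem:renaming}, Definition~\ref{def:model}, Lemma~\ref{lem:truth} and Theorem~\ref{thm:completeness}. It uses no result from the literature.

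\section{The calculus}
\label{sec:calculus}

Fix a countably infinite set of variables and a signature consisting of constants and relation symbols. The \emph{terms} are the variables and the constants. The \emph{formulas} are given by
\[
  \varphi ::= \top \mid S(t_1, \ldots, t_k) \mid \varphi \land \varphi \mid \Diamond \varphi \mid \forall x\, \varphi,
\]
where $S$ is a $k$-ary relation symbol and the $t_i$ are terms. Subformulas are meant literally, so that $\varphi$ is the only immediate subformula of $\forall x\, \varphi$. We write $\fv(\varphi)$ for the set of free variables of $\varphi$, and $\varphi\subst{x}{t}$ for the result of putting $t$ in place of each free occurrence of $x$. The term $t$ is \emph{free for $x$ in $\varphi$} if none of these new occurrences is captured by a quantifier.

\begin{definition}[\cite{QRC}]
The calculus $\QRC$ derives sequents $\varphi \vdash \psi$ by means of these axioms and rules:
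\begin{multicols}{2}
\begin{enumerate}[label=\upshape(\roman*),ref=(\roman*)]
  \item $\varphi \vdash \top$ and $\varphi \vdash \varphi$; \label{r:id}
  \item $\varphi \land \psi \vdash \varphi$ and $\varphi \land \psi \vdash \psi$; \label{r:andE}
  \item from $\varphi \vdash \psi$ and $\varphi \vdash \chi$ infer\\ $\varphi \vdash \psi \land \chi$; \label{r:andI}
  \item from $\varphi \vdash \psi$ and $\psi \vdash \chi$ infer\\ $\varphi \vdash \chi$; \label{r:cut}
  \item from $\varphi \vdash \psi$ infer $\Diamond \varphi \vdash \Diamond \psi$; \label{r:nec}
  \item $\Diamond \Diamond \varphi \vdash \Diamond \varphi$; \label{r:trans}
  \item $\Diamond \forall x\, \varphi \vdash \forall x\, \Diamond \varphi$; \label{r:exchange}
  \item from $\varphi \vdash \psi$ infer $\varphi \vdash \forall x\, \psi$,\\ if $x \notin \fv(\varphi)$; \label{r:allR}
  \item from $\varphi\subst{x}{t} \vdash \psi$ infer $\forall x\, \varphi \vdash \psi$,\\ if $t$ is free for $x$ in $\varphi$; \label{r:allL}
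  \item from $\varphi \vdash \psi$ infer\\ $\varphi\subst{x}{t} \vdash \psi\subst{x}{t}$,\\ if $t$ is free for $x$ in $\varphi$ and $\psi$; \label{r:inst}
  \item from $\varphi\subst{x}{c} \vdash \psi\subst{x}{c}$ infer\\ $\varphi \vdash \psi$, if the constant $c$ occurs in neither $\varphi$ nor $\psi$. \label{r:const}
\end{enumerate}
\end{multicols}
\end{definition}

We also write $\varphi \vdash \psi$ to say that this sequent is derivable, and we chain sequents by Rule~\ref{r:cut} without comment. Completeness needs just one syntactic observation, the analogue of Rule~\ref{r:const} for variables.

\begin{lemma}
\label{lem:renaming}
If the variable $y$ occurs in neither $\varphi$ nor $\psi$, and $\varphi\subst{x}{y} \vdash \psi\subst{x}{y}$, then $\varphi \vdash \psi$.
\end{lemma}
\begin{proof}
In both substituted formulas, $y$ stands exactly where $x$ was free. Hence $x$ is free for $y$ in them, and substituting $x$ for $y$ restores $\varphi$ and $\psi$. Apply Rule~\ref{r:inst}.
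\end{proof}

\section{Relational semantics}
\label{sec:semantics}

We use the models of \cite{QRC}.

\begin{definition}
A \emph{model} $\M$ consists of a non-empty set $W$ of worlds, a binary relation $R$ on $W$, and, for each world $w$:
\begin{itemize}[noitemsep]
  \item a finite non-empty domain $M_w$;
  \item an element $c^{I_w} \in M_w$ for each constant $c$;
  \item a set $S^{J_w} \subseteq (M_w)^k$ for each $k$-ary relation symbol $S$.
\end{itemize}
It is \emph{adequate} if $R$ is transitive and $wRv$ implies both $M_w \subseteq M_v$ and $c^{I_w} = c^{I_v}$ for all $c$. It is \emph{finite} if $W$ is, and has \emph{constant domain} if $M_w$ does not depend on $w$.
\end{definition}

A \emph{$w$-assignment} is a map $g$ from the variables to $M_w$, extended to constants by $g(c) := c^{I_w}$. The assignment $g\upd{x}{d}$ sends $x$ to $d$ and otherwise agrees with $g$. If $wRv$ in an adequate model, a $w$-assignment is also a $v$-assignment and gives each term the same value at both worlds.

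\begin{definition}
Truth at a world $w$ of an adequate model $\M$ under a $w$-assignment $g$ is given by the following clauses:
\begin{itemize}[noitemsep]
  \item $\M, w \Vdash^g \top$ always;
  \item $\M, w \Vdash^g S(t_1, \ldots, t_k)$ iff $\la g(t_1), \ldots, g(t_k) \ra \in S^{J_w}$;
  \item $\M, w \Vdash^g \varphi \land \psi$ iff $\M, w \Vdash^g \varphi$ and $\M, w \Vdash^g \psi$;
  \item $\M, w \Vdash^g \Diamond \varphi$ iff $\M, v \Vdash^g \varphi$ for some $v$ with $wRv$;
  \item $\M, w \Vdash^g \forall x\, \varphi$ iff $\M, w \Vdash^{g\upd{x}{d}} \varphi$ for all $d \in M_w$.
\end{itemize}
We call $\M$ a \emph{countermodel} to $\varphi \vdash \psi$ if $\M, w \Vdash^g \varphi$ and $\M, w \nVdash^g \psi$ for some $w$ and $g$.
\end{definition}

Soundness plays no part in the completeness proof, but decidability requires it. We include the usual argument, which is that of \cite{QRC}.

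\begin{theorem}[Relational soundness]
\label{thm:soundness}
A derivable sequent has no countermodel.
\end{theorem}
\begin{proof}
We use two standard facts, both proved by induction on $\varphi$.
\begin{enumerate}[label=(\alph*)]
  \item Whether $\M, w \Vdash^g \varphi$ holds is unaffected by changing $g$ outside $\fv(\varphi)$, by reinterpreting symbols absent from $\varphi$, and by discarding all worlds other than $w$ and those it sees.
  \item If $t$ is free for $x$ in $\varphi$, then $\M, w \Vdash^g \varphi\subst{x}{t}$ iff $\M, w \Vdash^{g\upd{x}{g(t)}} \varphi$.
\end{enumerate}
For (a), note that the remaining worlds are closed under $R$ by transitivity. In (b), the diamond case holds because $t$ keeps its value along $R$. The case $\varphi = \forall z\, \theta$ follows from (a) if $x \notin \fv(\varphi)$. Otherwise $z$ differs from both $x$ and $t$, so the updates at $x$ and $z$ commute.

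Now argue by induction on derivations. Items \ref{r:id}--\ref{r:nec} are immediate, and \ref{r:trans} holds by transitivity. For \ref{r:exchange}, a successor $v$ of $w$ that satisfies $\forall x\, \varphi$ satisfies $\varphi$ for each value of $x$ in $M_w \subseteq M_v$. Rule~\ref{r:allR} follows from (a), and Rules~\ref{r:allL} and~\ref{r:inst} from (b).

For Rule~\ref{r:const}, suppose that its conclusion fails at $w$ under $g$. Keep only $w$ and the worlds it sees, and reinterpret $c$ as $g(x)$ at all of them. The new model is adequate. The conclusion still fails at $w$ under $g$ by (a), and then so does the premise by (b).
\end{proof}

\section{Relational completeness}
\label{sec:completeness}

Fix formulas $\varphi$ and $\psi$. Let $\Phi$ be the set of their subformulas, $C$ the set of their constants, and $X$ a set of $n \geq 1$ variables containing all of their variables, free or bound. Choose a set $Y$ of $2n$ variables disjoint from $X$, and put
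\[
  D := C \cup Y.
\]
This set of terms will be the domain of every world, so an assignment is a map $g$ from the variables to $D$. It can therefore also be read as a substitution: for $\chi \in \Phi$, let $\chi^g$ be the result of replacing each free variable $x$ of $\chi$ by $g(x)$. Only the values of $g$ on $X$ matter here. No capture can occur, because all quantified variables lie in $X$, which is disjoint from $D$.

\begin{definition}
\label{def:model}
The model $\M[\varphi, \psi]$ has constant domain $D$ and is given by
\begin{align*}
  W &:= \{\chi^g \mid \chi \in \Phi \text{ and } g \text{ is an assignment}\}, \\
  R &:= \{\la w, v \ra \in W^2 \mid w \vdash \Diamond v\}, \\
  S^{J_w} &:= \{\la d_1, \ldots, d_k \ra \in D^k \mid w \vdash S(d_1, \ldots, d_k)\}.
\end{align*}
At every world, the constants in $C$ denote themselves and all other constants denote one fixed element of $D$.
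\end{definition}

There are at most $|\Phi| \cdot |D|^n$ worlds. If $wRv$ and $vRu$, then $w \vdash \Diamond v \vdash \Diamond \Diamond u \vdash \Diamond u$ by \ref{r:nec} and \ref{r:trans}, so $wRu$. Thus $\M[\varphi, \psi]$ is finite and adequate.

\begin{lemma}[Truth lemma]
\label{lem:truth}
For every $\chi \in \Phi$, world $w$ and assignment $g$,
\[
  \M[\varphi, \psi], w \Vdash^g \chi \iff w \vdash \chi^g.
\]
\end{lemma}
\begin{proof}
We use induction on $\chi$, for all $w$ and $g$ at once, and omit the name of the model. The case of $\top$ is Axiom~\ref{r:id}. The case of a relation symbol is the definition of $S^{J_w}$, since the constants in $C$ denote themselves. Conjunction follows from \ref{r:andE} and \ref{r:andI}.

Let $\chi = \Diamond \theta$. If $wRv$ and $v \Vdash^g \theta$, then $v \vdash \theta^g$ by the induction hypothesis, so $w \vdash \Diamond v \vdash \Diamond \theta^g$ by \ref{r:nec}. Conversely, if $w \vdash \Diamond \theta^g$, then $v := \theta^g$ is a world with $wRv$. Since $v \vdash \theta^g$, the induction hypothesis gives $v \Vdash^g \theta$, and so $w \Vdash^g \Diamond\theta$.

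Let $\chi = \forall x\, \theta$. Then $\chi^g = \forall x\, \eta$, where $\eta$ comes from $\theta$ by applying $g$ to the free variables other than $x$. We have $\theta^{g\upd{x}{d}} = \eta\subst{x}{d}$, so by the induction hypothesis it suffices to show that
\[
  w \vdash \eta\subst{x}{d} \text{ for all } d \in D
  \iff
  w \vdash \forall x\, \eta.
\]
From right to left, use $\forall x\, \eta \vdash \eta\subst{x}{d}$, which holds by \ref{r:id} and \ref{r:allL}. From left to right, we count. At most $n$ members of $Y$ occur in $w$, one for each variable in $X$. At most $n - 1$ occur in $\eta$, one for each variable in $X \setminus \{x\}$. Hence some $y \in Y$ occurs in neither, and by assumption $w \vdash \eta\subst{x}{y}$. Since $\fv(w) \subseteq Y$, the variable $x$ is not free in $w$, so $w\subst{x}{y} = w$. Lemma~\ref{lem:renaming} now gives $w \vdash \eta$, and Rule~\ref{r:allR} gives $w \vdash \forall x\, \eta$.
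\end{proof}

\begin{theorem}[Completeness]
\label{thm:completeness}
If $\varphi \nvdash \psi$, then the finite adequate model $\M := \M[\varphi, \psi]$ has a world $w$ and an assignment $g$ with
\[
  \M, w \Vdash^g \varphi \quad\text{and}\quad \M, w \nVdash^g \psi.
\]
It has a constant domain of $|C| + 2n$ elements and at most $|\Phi| \cdot (|C| + 2n)^n$ worlds.
\end{theorem}
\begin{proof}
Let $g$ send the variables $x_1, \ldots, x_n$ of $X$ to distinct $y_1, \ldots, y_n \in Y$, so that $\chi^g = \chi\subst{x_1}{y_1} \cdots \subst{x_n}{y_n}$ for all $\chi \in \Phi$. Take $w := \varphi^g$. Since $w \vdash \varphi^g$, the truth lemma gives $\M, w \Vdash^g \varphi$. If also $\M, w \Vdash^g \psi$, it would give $\varphi^g \vdash \psi^g$, and $n$ applications of Lemma~\ref{lem:renaming} would yield $\varphi \vdash \psi$.
\end{proof}

\begin{corollary}
$\QRC$ has the finite model property and is decidable.
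\end{corollary}
\begin{proof}
By Theorems~\ref{thm:soundness} and~\ref{thm:completeness}, a sequent is underivable exactly when it has a countermodel within the stated bounds, and these bounds can be read off the sequent. Only the symbols and variables of the sequent need to be interpreted. Up to isomorphism this leaves finitely many finite models and assignments, and we check them all.
\end{proof}

This finishes the proof. We close with two remarks on the countermodels. The first recovers the remaining properties of those built in \cite{QRC, Escape}.

\begin{remark}
The relation $R$ of Definition~\ref{def:model} is irreflexive. Indeed, as observed in \cite{QRC}, diamonds are never nested more deeply on the right of a derivable sequent than on the left: each axiom has this property and each rule preserves it. Hence $w \nvdash \Diamond w$. To make the countermodel rooted as well, keep only $\varphi^g$ and the worlds it sees.
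\end{remark}

The second shows that the count in the truth lemma is exact. It is a modal variant of a pigeonhole example from \cite[Section~4]{Escape}.

\begin{remark}
For each $n \geq 1$, some underivable sequent with $n$ variables and no constants has no constant domain countermodel with fewer than $2n$ elements.

Let $S$ be $n$-ary, and let $\delta$ be the conjunction of the following formulas:
\begin{itemize}[noitemsep]
  \item for $1 \leq i < j \leq n$, the universal closure of $S(x_1, \ldots, x_n)\subst{x_j}{x_i}$;
  \item for $1 \leq i, j \leq n$, the atom $S(x_1, \ldots, x_n)$ with $x_i$ and $x_j$ interchanged, universally quantified over all of its variables except $x_i$.
\end{itemize}
Suppose that $x_1, \ldots, x_n$ take the values $a = \la a_1, \ldots, a_n \ra$ in a domain $E$. Then $\delta$ says that $S$ includes the set $T_a$ of those tuples in $E^n$ that have a repeated entry or an entry among $a_1, \ldots, a_n$. Consider the sequent
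\[
  \forall x_1 \cdots \forall x_n\, \Diamond \delta \;\vdash\; \Diamond\, \forall x_1 \cdots \forall x_n\, S(x_1, \ldots, x_n).
\]
If $|E| < 2n$, some $a$ omits fewer than $n$ elements of $E$, and then $T_a = E^n$. So the sequent has no countermodel with constant domain $E$. If $|E| = 2n$, then $T_a \neq E^n$ for every $a$. A root with one successor for each $a$, at which $S$ denotes $T_a$, is then a countermodel. By Theorem~\ref{thm:soundness}, the sequent is underivable.
\end{remark}

\end{document}
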